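# Open String Amplitudes at All Mass Levels in the Linear Dilaton Background as Integrals over Euclidean Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree amplitudes of the bosonic open string are computed for a time-like, light-like or space-like dilaton gradient, at every mass level and for any number of legs. In a light-cone frame whose null vector is not orthogonal to the gradient, the Mandelstam map is replaced by a Schwarz–Christoffel map. The amplitude is then shown to be an integral over Euclidean polygons with fixed angles. The measure is Lebesgue measure on the side lengths, and the integrand is a correlator of $D-2$ free bosons, with no dilaton and no interaction points. For generic momenta in $D\ge5$, all three- and four-point amplitudes follow in closed form from the equilateral triangle and the rectangle. Their Neumann coefficients are lattice sums which do not depend on the momenta or on the background. The stringy Ward identities are verified at all levels.

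## I. Introduction

String perturbation theory is set up separately in each background, so it is hard to tell which features of an amplitude belong to the theory itself. The linear dilaton $\Phi=V\cdot X$ is a convenient place to ask this question, since it gives a family of exact backgrounds described by free fields. Ho and Shih [2] computed tachyon and photon amplitudes for light-like $V$. Chan and Chen [1] treated general $V$ up to the first massive level. They constructed the vertex operators, evaluated twelve three- and four-point amplitudes, and checked the Ward identities case by case. They also observed that $V$ does not appear explicitly in their amplitudes.

In flat space, all mass levels are reached through the DDF operators [4] and their generating functions [5]. Biswas [3] recently extended these operators to light-like $V$, with the reference null vector parallel to $V$, and noted that the flat generating function carries over to that case. The world-sheet in such a frame is still Mandelstam's diagram [6], with a varying coupling at the interaction points [7]. The spectrum with a background charge has been studied for much longer [8, 9, 11]. In particular, Kazama and Satoh [10] built DDF-type oscillators in two-dimensional dilaton gravity from a null field which itself carries background charge. We use their idea in section III.

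Our main result concerns the interactions. For any $V\neq0$, the ordered $M$-point amplitude of arbitrary physical states is

$$
\mathcal A_M=\frac{\pi}{\prod_r\Gamma(a_r)}\int_{\ell_r>0} d^M\ell\;\delta^{(2)}\Big(\sum_r\ell_r\xi_r\Big)\,\delta\Big(\sum_r\ell_r-1\Big)\,Z(\ell;\varphi_1,\dots,\varphi_M). \tag{1}
$$

The integral runs over convex polygons with side lengths $\ell_r$, side directions $\xi_r$ and interior angles $\pi a_r$. The $a_r$ are light-cone momenta, and their conservation law is the angle sum of the polygon. The function $Z$ is the correlator of $D-2$ ordinary free bosons, with transverse states $\varphi_r$ at the corners.

Eq. (1) holds in any frame with $0<a_r<1$. For generic momenta and $M<D$ such frames exist, and the angles can even be chosen freely. This freedom gives closed formulae for all three- and four-point amplitudes. To our knowledge, neither Eq. (1) nor these formulae have appeared before.

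Section II fixes the conventions. Section III constructs a complete set of vertex operators in an arbitrary frame. Section IV derives the $M$-point generating function, Eq. (1), and the three- and four-point formulae. Section V treats the Ward identities.

## II. First Quantization of the Open String in an Arbitrary Linear Dilaton Background

### A. Virasoro constraints

We use the conventions of [1] with $2\alpha'=1$, take $D\ge3$, and include no Liouville potential. Set

$$
Q=\tfrac i2V,\qquad P=k+Q,\qquad d=D-2 .
$$

On the Fock space $\mathcal F_k$ we have $\alpha_0=k$, $[\alpha^\mu_m,\alpha^\nu_n]=m\eta^{\mu\nu}\delta_{m+n}$, and

$$
L_m=\tfrac12\sum_n:\!\alpha_{m-n}\cdot\alpha_n\!:+(m+1)\,Q\cdot\alpha_m . \tag{2}
$$

The condition $c=D-12Q^2=26$ and the mass-shell condition $L_0=1$ at level $N$ read

$$
\tfrac12Q^2=\tfrac d{24}-1,\qquad \tfrac12(P^2-Q^2)+N=1. \tag{3}
$$

An on-shell state is *physical* if all $L_m$ with $m\ge1$ annihilate it. The *spurious* states form the space $\mathcal S=\sum_{m\geq1}L_{-m}\mathcal F_k$. A *zero-norm state* is a state that is both physical and spurious.

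### B. Tree amplitudes

Let $J(z)=\sum_m\alpha_mz^{-m-1}$. The vertex operator $\mathcal V(z)$ of a state is the normal-ordered expression obtained from

$$
\alpha_{-m}\to\frac{\partial^{m-1}J(z)}{(m-1)!},\qquad |k\rangle\to e^{ik\cdot X(z)} .
$$

The contractions are $J^\mu(z)J^\nu(y)\sim\eta^{\mu\nu}/(z-y)^2$ and $J^\mu(z)e^{ik\cdot X(y)}\sim k^\mu e^{ik\cdot X(y)}/(z-y)$. The vertex operator of a physical state obeys the conformal algebra

$$
[L_m,\mathcal V(z)]=\partial_z\big(z^{m+1}\mathcal V(z)\big). \tag{4}
$$

With all momenta incoming, the conservation law [1, 2] is

$$
\sum_{r=1}^Mk_r+2Q=0,\qquad\text{that is,}\qquad\sum_rP_r=(M-2)Q. \tag{5}
$$

We therefore allow complex momenta. Omitting the coupling and the delta function, the ordered amplitude is

$$
\mathcal A_M=\int_{z_1<\dots<z_M}\frac{\prod_r dz_r}{\mathrm{vol}\,SL_2}\,\Big\langle\prod_r\mathcal V_r(z_r)\Big\rangle . \tag{6}
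$$

In the gauge $(z_1,z_{M-1},z_M)=(0,1,\infty)$ the measure is $z_M^2\,dz_2\cdots dz_{M-2}$. The integrand is $\prod_{r<s<M}|z_{rs}|^{k_r\cdot k_s}$ times a Laurent polynomial in the differences $z_{rs}=z_r-z_s$. As usual, each term is defined by continuation in the exponents from large real parts, and we stay away from its poles.

### C. Light-cone frames

A *frame* consists of complex null vectors $n,\bar n$ with $n\cdot\bar n=1$, and an orthonormal basis $e_1,\dots,e_d$ of their orthogonal complement. We write $k^+=n\cdot k$, $k^-=\bar n\cdot k$ and $k^i=e_i\cdot k$, so that

$$
k\cdot k'=k^+k'^-+k^-k'^++k^ik'^i .
$$

The frame is *regular* for a state of level $N$ if

$$
P^++mQ^+\neq0\qquad(m=\pm1,\dots,\pm N). \tag{7}
$$

For $D\ge3$ the real null cone is not contained in a finite union of hyperplanes. Hence there is a frame regular for all $M$ legs, unless some leg has $P=mQ$ with $1\le|m|\le N$.

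By Eq. (3), such an exceptional momentum has $N=1+(26-D)(m^2-1)/24$. For $D\ge26$ this leaves only $N=1$ with $k=0$ or $k=-iV$, the momenta of the discrete states of [2]. For $D<26$ the exceptional momenta are isolated and imaginary, and were analysed in [9]. We exclude them below.

## III. Vertex Operators at All Mass Levels in an Arbitrary Linear Dilaton Background

### A. Construction

Put $u_m=\alpha^+_{-m}$. Let $\mathcal F^\perp$ be the space generated from $|k\rangle$ by the $\alpha^i_{-m}$, and let $\mathcal K=\mathbb C[u_1,u_2,\dots]\otimes\mathcal F^\perp$. Define a formal series $w(z)=z+\sum_{m\ge1}f_mz^{m+1}$ by

$$
k^+\frac{w'}{w}+Q^+\frac{w''}{w'}=u(z)\equiv\frac{k^+}{z}+\sum_{m\ge1}u_mz^{m-1}. \tag{8}
$$

On the left, the coefficient of $z^{m-1}$ is $m(P^++mQ^+)f_m$ plus a polynomial in $f_1,\dots,f_{m-1}$. So $(u_m)\leftrightarrow(f_m)$ is an invertible polynomial change of variables, and $f_m$ has level $m$.

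States of level at most $N$ involve only $f_1,\dots,f_N$. We may therefore derive identities among them for generic $k^+$, and extend these by continuity to every regular frame.

On $\mathcal K$ define

$$
A^i_j=\mathop{\rm Res}_{z=0}\Big(J^i(z)-Q^i\frac{w''}{w'}\Big)w(z)^j . \tag{9}
$$

This operator lowers the level by $j$, and annihilates $|k\rangle$ for $j>0$. It reduces to $\alpha^i_j$ when all $u_m$ are set to zero. It commutes with the $u_m$, and

$$
[A^i_j,A^{i'}_l]=\delta^{ii'}\mathop{\rm Res}\,(w^j)'w^l=j\,\delta^{ii'}\delta_{j+l}.
$$

For $\varphi\in\mathcal F^\perp$, let $\Psi(\varphi)$ be the state obtained by replacing each $\alpha^i_{-j}$ with $A^i_{-j}$. When $Q^+=Q^i=0$, Eq. (8) gives $w=z\exp\sum_m u_mz^m/(mk^+)$, and these are the states of [3, 4].

To normal-order, let $\mathsf A^i_j$ be the part of $A^i_{-j}$ without annihilation operators. The Baker–Campbell–Hausdorff formula gives

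$$
\exp\Big(\sum_{j\ge1}\lambda_j\cdot A_{-j}\Big)|k\rangle=\exp\Big(\sum_j\lambda_j\cdot\mathsf A_j+\tfrac12\sum_{j,l}\lambda_j\cdot\lambda_l\,S_{jl}\Big)|k\rangle , \tag{10}
$$

$$
S_{jl}=\mathop{\rm Res}_{z=0}\mathop{\rm Res}_{y=0}\frac{w(z)^{-j}w(y)^{-l}}{(z-y)^2}.
$$

The inner residue is always taken first. Eq. (10) generates the normal-ordered vertex operators at all levels.

### B. Conformal algebra

We show that $L_m\Psi(\varphi)=0$ for $m\geq1$. With $\epsilon=z^{m+1}$, Eq. (2) gives

$$
[L_m,J]=(\epsilon J)'+Q\epsilon'' .
$$

The modes $\alpha^+_l$ with $l>0$ vanish on $\mathcal K$. Hence $L_m$ preserves $\mathcal K$, and its commutator acts on $\mathbb C[u]$ as the derivation

$$
\delta_mu=(\epsilon u)'+Q^+\epsilon''.
$$

On the other hand, the variation $\delta w=\epsilon w'$ implies

$$
\delta\frac{w'}w=\Big(\epsilon\frac{w'}w\Big)',\qquad\delta\frac{w''}{w'}=\Big(\epsilon\frac{w''}{w'}\Big)'+\epsilon'' .
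$$

By Eq. (8) it induces exactly $\delta_mu$. The change of variables is invertible, so

$$
\delta_mw=z^{m+1}w',\qquad\text{that is,}\qquad\delta_m=\frac{\partial}{\partial f_m}+\sum_{j\ge1}(j+1)f_j\frac{\partial}{\partial f_{m+j}} . \tag{11}
$$

The $\epsilon''$ terms cancel in $\hat J^i=J^i-Q^iw''/w'$. Therefore

$$
[L_m,A^i_j]=\mathop{\rm Res}\,(\epsilon\hat J^iw^j)'=0 .
$$

Thus $\Psi(\varphi)$ is physical on shell, and its vertex operator satisfies Eq. (4).

### C. Completeness

In a regular frame, every physical state of level $N$ has a unique decomposition

$$
\psi=\Psi(\varphi)+(\text{zero-norm state}),\qquad\varphi\in\mathcal F^\perp\text{ of level }N. \tag{12}
$$

We prove this by the method of Goddard and Thorn [12], in three steps.

**Step 1: $\mathcal F_k=\mathcal K\oplus\mathcal S$ up to level $N$.** Grade states by the number of $\alpha^-$ oscillators minus the number of $\alpha^+$ oscillators. The only term of $L_{-m}$ that raises this grade is $(P^+-mQ^+)\alpha^-_{-m}$. Its coefficient is nonzero by Eq. (7).

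Consider the states $L_{-m_1}\cdots L_{-m_q}\kappa$, where $m_1\ge\dots\ge m_q\geq1$ and $\kappa$ is a monomial in $\mathcal K$. They are related to the oscillator basis by an invertible triangular matrix, so they form a basis. Those with $q=0$ span $\mathcal K$. Those with $q\ge1$ span $\mathcal S$, because reordering the $L_{-m}$ never removes all of them.

**Step 2: both components of a physical state are physical.** Put $\tilde L_{\pm2}=L_{\pm2}+\frac32L_{\pm1}^2$. An on-shell spurious state can be written as

$$
\sigma=L_{-1}\chi_1+\tilde L_{-2}\chi_2,\qquad L_0\chi_1=0,\quad L_0\chi_2=-\chi_2 .
$$

Modulo $\mathcal S$, the Virasoro algebra gives

$$
L_1\sigma\equiv0,\qquad\tilde L_2\sigma\equiv(\tfrac c2-13)\chi_2=0 .
$$

If $\psi=\kappa+\sigma$ is physical, then $L_1\kappa$ and $\tilde L_2\kappa$ lie in $\mathcal K\cap\mathcal S=0$. So $\kappa$ is physical, and hence so is $\sigma$.

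**Step 3: the physical states in $\mathcal K$ are the $\Psi(\varphi)$.** The state $\Psi(\varphi)$ equals $\varphi$ plus terms containing $u$. Hence $\mathcal K=\mathbb C[f]\otimes\Psi(\mathcal F^\perp)$ up to level $N$, and $L_m$ acts as $\delta_m\otimes1$.

Suppose that all $\delta_m$ annihilate a polynomial without constant term. By Eq. (11), its part of lowest degree is annihilated by every $\partial/\partial f_m$. The polynomial therefore vanishes, which proves Eq. (12).

The component $\varphi$ can be computed directly. Pair $\mathcal F_{-k-2Q}$ with $\mathcal F_k$ bilinearly, with $\alpha_m^T=-\alpha_{-m}$ for $m\ne0$, so that $L_m^T=L_{-m}$. Spurious states pair to zero with physical ones, and the $u_m$ drop out of a pairing between two $\Psi$ states. Thus $\langle\varphi',\varphi\rangle=\langle\Psi(\varphi'),\psi\rangle$ for all transverse $\varphi'$.

### D. The photon and the first massive level

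Eq. (8) gives

$$
f_1=\frac{u_1}{k^++2Q^+},\qquad f_2=\frac{u_2+(k^++4Q^+)f_1^2}{2(k^++3Q^+)} .
$$

The photon is $\lambda\cdot\mathsf A_1|k\rangle$, where $\mathsf A_1^i=\alpha^i_{-1}-(k^i+2Q^i)f_1$. Its polarization is

$$
\zeta=\lambda^i\Big(e_i-\frac{k^i+2Q^i}{k^++2Q^+}\,n\Big), \tag{13}
$$

and it obeys $\zeta\cdot(k+iV)=0$, as in [1]. At the first massive level,

$$
\begin{aligned}
A^i_{-1}A^{j}_{-1}|k\rangle&=\big[\mathsf A_1^i\mathsf A_1^j+\delta^{ij}(f_1^2-f_2)\big]|k\rangle,\\
A^i_{-2}|k\rangle&=\big[\alpha^i_{-2}-2f_1\alpha^i_{-1}+(3k^i+8Q^i)f_1^2-2(k^i+3Q^i)f_2\big]|k\rangle .
\end{aligned}
$$

By Eq. (12), these span the massive states of [1] modulo zero-norm states.

## IV. Scattering Amplitudes at All Mass Levels in an Arbitrary Linear Dilaton Background

By Eq. (12) and the Ward identities of section V, it suffices to scatter states $\Psi(\varphi_r)$. We use one frame, regular for all legs, and write $N_r$ for the levels.

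### A. M-point functions

These vertex operators contain no $J^-$. So $J^+$ contracts only with the exponentials of the other legs, and the series $u$ of leg $r$ is replaced by the expansion of $\sum_sk_s^+/(z-z_s)$ about $z_r$. Accordingly $w$ is replaced by the numerical series $w_r(z)=(z-z_r)+\cdots$ which solves

$$
k_r^+\frac{w_r'}{w_r}+Q^+\frac{w_r''}{w_r'}=\sum_s\frac{k_s^+}{z-z_s}. \tag{14}
$$

After this replacement the exponent in Eq. (10) is linear in the transverse currents, and Wick's theorem gives

$$
\Big\langle\prod_r\mathcal V_r(z_r)\Big\rangle=G\,\prod_{r<s}|z_{rs}|^{k_r\cdot k_s}, \tag{15}
$$

$$
G=\prod_r\varphi_r\Big(\frac{\partial}{\partial\lambda_r}\Big)\exp\Big(\sum_{r,j}\lambda_{rj}\cdot\mathcal M^r_j+\tfrac12\sum_{r,s,j,l}\lambda_{rj}\cdot\lambda_{sl}\,\mathcal N^{rs}_{jl}\Big)\Big|_{\lambda=0}. \tag{16}
$$

Here each $\alpha^i_{-j}$ in $\varphi_r$ is replaced by $\partial/\partial\lambda^i_{rj}$. The Neumann coefficients are

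$$
\begin{aligned}
\mathcal M^{r,i}_j&=\mathop{\rm Res}_{z=z_r}w_r^{-j}\Big(\sum_s\frac{k^i_s}{z-z_s}-Q^i\frac{w_r''}{w_r'}\Big),\\
\mathcal N^{rs}_{jl}&=\mathop{\rm Res}_{z=z_r}\mathop{\rm Res}_{y=z_s}\frac{w_r(z)^{-j}w_s(y)^{-l}}{(z-y)^2}.
\end{aligned}\tag{17}
$$

The terms of $\mathcal N$ with $r\neq s$ are contractions of two currents. Those with $r=s$ are the $S_{jl}$ of Eq. (10). Eqs. (6) and (14)–(17) give every tree amplitude, for every $V$ and all non-exceptional complex momenta.

### B. The polygon representation

Now let $V\neq0$. Choose a null vector $n$ with $n\cdot Q=1$, and set $\bar n=Q-\frac12Q^2n$. In this frame

$$
Q^+=1,\qquad Q^-=\tfrac12Q^2,\qquad Q^i=0 .
$$

Write $a_r=P_r^+$, $p_r=(k_r^i)$ and $h_r=\frac12p_r^2+N_r$. Then $k_r^+=a_r-1$, and Eqs. (3) and (5) become

$$
a_rk_r^-=a_r+\tfrac d{24}(1-a_r)-h_r, \tag{18}
$$

$$
\sum_ra_r=M-2,\qquad\sum_rp_r=0,\qquad\sum_rk_r^-=2-\tfrac d{12}. \tag{19}
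$$

We assume $0<a_r<1$ for all $r$. The frame is then regular at every level.

This assumption can usually be met. **If $M<D$ and $\det(P_r\cdot P_s)\ne0$, then any values $a_r$ with sum $M-2$ are realized by some frame.** To see this, take $n_0$ in the span of the $P_r$ with $n_0\cdot P_r=a_r$. Take $n_1$ orthogonal to that span with $n_1^2=-n_0^2$. Then $n=n_0+n_1$ is null, and $n\cdot Q=1$ by Eq. (5).

The determinant is nonzero for generic invariants. Indeed, the kinematics fixes only the diagonal of the matrix $P_r\cdot P_s$ and the sum of its entries. One may therefore add to it any multiple of the invertible matrix $x_rx_s(1-\delta_{rs})$, where all $x_r\neq0$ and $\sum_{r\ne s}x_rx_s=0$.

We derive Eq. (1) in four steps.

**Step 1: the polygon.** For $C>0$, consider the Schwarz–Christoffel map $\rho(z)$ with

$$
|\rho'(z)|=C\prod_s|z-z_s|^{a_s-1}.
$$

It sends the upper half plane to a convex polygon with corners $\rho_r=\rho(z_r)$ and angles $\pi a_r$. We fix its phase so that

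$$
\rho_{r+1}-\rho_r=\ell_r\xi_r,\qquad\xi_1=1,\qquad\xi_r=e^{i\pi(1-a_r)}\xi_{r-1}.
$$

Every convex polygon with these angles arises in this way, uniquely up to Möbius transformations of $z$ [14]. So the data $(C,z_r)$ modulo $SL_2$ correspond one-to-one to positive $\ell_r$ with $\sum_r\ell_r\xi_r=0$.

Each corner has the intrinsic local coordinate

$$
W_r=\big[a_r(\rho-\rho_r)/\xi_r\big]^{1/a_r}.
$$

In the present frame, Eq. (14) says that $(w_r^{a_r})'$ is a constant multiple of $\rho'$. Comparing leading terms, we get

$$
W_r=\gamma_rw_r,\qquad\gamma_r^{a_r}=Cg_r,\qquad g_r=\prod_{s\ne r}|z_{rs}|^{a_s-1}. \tag{20}
$$

**Step 2: free bosons on the polygon.** Let $\tilde{\mathcal M},\tilde{\mathcal N},\tilde G$ be given by Eqs. (16) and (17) with $W_r$ in place of $w_r$. Then $\tilde G=G\prod_r\gamma_r^{-N_r}$. Define

$$
Z=Z_0^{\,d}\;\tilde G\,\prod_r\gamma_r^{-p_r^2/2}\prod_{r<s}|z_{rs}|^{p_r\cdot p_s},\qquad Z_0=\Big(C^2\prod_r\gamma_r^{1-a_r}\Big)^{1/24}. \tag{21}
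$$

The ratio $Z/Z_0^d$ is the correlator of $d$ free Neumann bosons, with $\varphi_r$ inserted in the coordinate $W_r$. The factor $Z_0$ is the conformal anomaly factor of one boson (Appendix B).

Under a Möbius map $z\to F(z)$, with $F_r'=|F'(z_r)|$, we have

$$
|z_{rs}|\to|z_{rs}|\sqrt{F'_rF'_s},\qquad C\to C\prod_r(F_r')^{(1-a_r)/2},\qquad\gamma_r\to\gamma_r/F'_r .
$$

The forms $\sum_sp_s\,dz/(z-z_s)$ and $dz\,dy/(z-y)^2$ are invariant. Hence $Z_0$, $\tilde G$ and $Z$ depend only on the polygon and the corner states.

**Step 3: the integrand.** The longitudinal part of the Koba–Nielsen factor in Eq. (15) is $\prod_rg_r^{k_r^-}$. By Eqs. (18)–(20),

$$
\prod_rg_r^{k_r^-}=C^{\frac d{12}-2}\prod_r\gamma_r^{a_rk_r^-}=\Big(C^{M-2}\prod_rg_r\Big)Z_0^{\,d}\prod_r\gamma_r^{-h_r}.
$$

Therefore

$$
\Big\langle\prod_r\mathcal V_r(z_r)\Big\rangle=\Big(C^{M-2}\prod_rg_r\Big)\,Z . \tag{22}
$$

**Step 4: the measure.** The bracket in Eq. (22) is a Jacobian:

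$$
d^M\ell\;\delta^{(2)}\Big(\sum_r\ell_r\xi_r\Big)=\frac{\prod_r\Gamma(a_r)}{\pi}\Big(C^{M-2}\prod_rg_r\Big)\frac{dC}C\,\frac{\prod_rdz_r}{\mathrm{vol}\,SL_2}. \tag{23}
$$

By the transformation rules of Step 2, the right side is Möbius invariant. We may therefore prove Eq. (23) in the gauge $(0,1,\infty)$.

Hold $\hat C=Cz_M^{a_M-1}$ fixed as $z_M\to\infty$. For $r<M$, let $\hat g_r$ be $g_r$ without its factor $s=M$. The bracket becomes $z_M^{-2}\hat C^{M-2}\prod_{r<M}\hat g_r$, and $z_M^{-2}$ cancels against the gauge-fixed measure.

Put $y_r=Rz_r$ with $R^{-a_M}=\hat C$. Since $\sum_{s<M}(a_s-1)=-1-a_M$,

$$
\ell_j=\int_{y_j}^{y_{j+1}}dy\prod_{s<M}|y-y_s|^{a_s-1}\qquad(j=1,\dots,M-2).
$$

The delta function removes $\ell_{M-1}$ and $\ell_M$, and leaves a factor $1/\sin\pi a_M$. By Eq. (A2), the left side of Eq. (23) is then

$$
\frac{\prod_{s<M}\Gamma(a_s)}{|\Gamma(-a_M)|\sin\pi a_M}\prod_{r<s<M}|y_r-y_s|^{a_r+a_s-2}\;dy_2\cdots dy_{M-1}.
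$$

The product over pairs equals $R^{-(M-2)(1+a_M)}\prod_{r<M}\hat g_r$. As measures,

$$
dy_2\cdots dy_{M-1}=R^{M-2}\,\frac{d\hat C}{a_M\hat C}\,dz_2\cdots dz_{M-2}.
$$

The powers of $R$ combine to $\hat C^{M-2}$. Also $a_M|\Gamma(-a_M)|\sin\pi a_M=\pi/\Gamma(a_M)$. This proves Eq. (23).

Finally, the perimeter is proportional to $C$ at fixed $z_r$, so $\int\frac{dC}C\,\delta(\sum_r\ell_r-1)=1$. Inserting this into Eq. (6) and using Eqs. (22) and (23), we obtain Eq. (1). The derivation identifies the two integrands. Thus the two sides converge together, and elsewhere they are defined by the same continuation.

By Eq. (18), the last condition of Eq. (19) reads

$$
\sum_r\frac{h_r-d/24}{a_r}=(M-2)\Big(1-\frac d{24}\Big). \tag{24}
$$

It states that $Z$ is homogeneous of degree $2-M$ in the side lengths. Conservation of $k^-$ is therefore the scale invariance of the polygon integral.

### C. Neumann coefficients of the equilateral triangle and the rectangle

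Let $M=3$ or $4$. Choose a frame with all $a_r=1/\nu$, where $\nu=3$ for $M=3$ and $\nu=2$ for $M=4$. This is possible for generic momenta when $D>M$.

Reflections of the polygon tile the plane. Let $\Lambda$ be the translation lattice of the reflection group, and let $\wp$ be its Weierstrass function. By Schwarz reflection, $z(\rho)$ extends to the quotient map $\mathbb C\to\mathbb C/(\Lambda\rtimes\mathbb Z_\nu)$, where $\mathbb Z_\nu$ rotates about any one corner. Define

$$
E^{rs}_m={\sum_{\mu\in\Lambda}}'(\rho_s-\rho_r+\mu)^{-m}\quad(m\ge3),
$$

where the prime omits a singular term. Set $E^{rs}_2=\wp(\rho_s-\rho_r)$ for $r\ne s$, and $E_2^{rr}=0$. With $x=\rho-\rho_r$,

$$
\wp(\rho-\rho_s)=\frac{\delta_{rs}}{x^2}+\sum_{m\ge2}(m-1)E^{rs}_mx^{m-2}. \tag{25}
$$

We have $W_r^{-j}=(\nu\xi_r/x)^{\nu j}$, and a residue in $z$ is $1/\nu$ times the corresponding residue in $x$.

The form $\sum_sp_s\,dz/(z-z_s)$ pulls back to $I(\rho)\,d\rho$, where $I$ is elliptic and has simple poles of residue $\nu p_s$ at the $\rho_s$. Hence $I'=-\nu\sum_sp_s\wp(\rho-\rho_s)$. Extracting the coefficient of $x^{\nu j-1}$ in $I$ gives

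$$
\tilde{\mathcal M}^r_j=-(\nu\xi_r)^{\nu j}\sum_sp_s\,E^{rs}_{\nu j}. \tag{26}
$$

For the quadratic term, let $y=z(\rho_s+x')$. Then

$$
\frac{dz\,dy}{(z-y)^2}=\sum_{\omega^\nu=1}\omega\,\wp(\rho-\rho_s-\omega x')\,d\rho\,dx' .
$$

Both sides have the same poles in $\rho$ and are invariant under $\Lambda\rtimes\mathbb Z_\nu$. Their difference is a constant multiple of $d\rho$ that is invariant under rotation, so it vanishes.

Now insert Eq. (25). For $r=s$ the singular terms sum to $dW\,dW'/(W-W')^2$, which contributes nothing to Eq. (17). The coefficient of $x^{\nu j-1}x'^{\,\nu l-1}$ in the regular terms gives

$$
\tilde{\mathcal N}^{rs}_{jl}=-\frac1\nu(\nu\xi_r)^{\nu j}(-\nu\xi_s)^{\nu l}\,\frac{(\nu j+\nu l-1)!}{(\nu j-1)!\,(\nu l-1)!}\,E^{rs}_{\nu(j+l)} . \tag{27}
$$

Eqs. (16), (26) and (27) give $\tilde G$ explicitly at all levels. It is a polynomial in the transverse momenta, and the lattice sums in it depend only on the polygon.

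### D. Three-point functions

Take $(z_1,z_2,z_3)=(0,1,\infty)$ and $\hat C=1$. The triangle then has side $B(\frac13,\frac13)$, where $B$ is Euler's beta function. Eq. (20) gives $\gamma_1=\gamma_2=z_3^2\gamma_3=1$.

The measure and the Koba–Nielsen factor contribute $z_3^{2N_3}$, which cancels $\gamma_3^{N_3}$. So for any three levels

$$
\mathcal A_3=\tilde G\quad\text{on the equilateral triangle of side }B(\tfrac13,\tfrac13). \tag{28}
$$

The background enters only through the number $d$ of transverse directions and Eq. (24), which becomes $h_1+h_2+h_3=(d+3)/9$.

### E. Four-point functions

Take the $z_r$ at $(0,y,1,\infty)$, and scale the rectangle to have sides $\pi$ and $\pi T$. Then $\Lambda=2\pi(\mathbb Z+iT\mathbb Z)$ and $\xi_r=i^{r-1}$. In terms of the theta constants with nome $e^{-\pi T}$, the classical formulae for complete elliptic integrals give

$$
y=\frac{\theta_2^4}{\theta_3^4},\qquad1-y=\frac{\theta_4^4}{\theta_3^4},\qquad\hat C=\theta_3^{-2},\qquad|dy|=\pi y(1-y)\theta_3^4\,dT .
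$$

By Eq. (20),

$$
\gamma_1=\theta_2^{-4},\qquad\gamma_2=\theta_3^4\theta_2^{-4}\theta_4^{-4},\qquad\gamma_3=\theta_4^{-4},\qquad z_4^2\gamma_4=\theta_3^{-4}.
$$

The Mandelstam variables of [1] are $s_{rs}=-(k_r+k_s)\cdot(k_r+k_s+iV)$. They satisfy

$$
k_r\cdot k_s=N_r+N_s-2-\alpha's_{rs},\qquad\alpha'(s_{12}+s_{23}+s_{13})=\sum_rN_r-4 .
$$

Substitute these relations and $G=\tilde G\prod_r\gamma_r^{N_r}$ into Eqs. (6) and (15). The levels cancel from all exponents, and for any four states

$$
\mathcal A_4=\pi\int_0^\infty dT\;\theta_2^{-4(\alpha's_{12}+1)}\,\theta_4^{-4(\alpha's_{23}+1)}\,\theta_3^{-4(\alpha's_{13}+1)}\;\tilde G(T). \tag{29}
$$

Here Eq. (24) becomes $\sum_rh_r=1+d/8$. Theta-function prefactors of this kind are familiar from Zamolodchikov's elliptic form of conformal blocks [17].

As an example, take $\varphi_1=\lambda\cdot\alpha_{-j}|k_1\rangle$ and three tachyons. For every level $j$,

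$$
\tilde G=-4^j\sum_s\lambda\cdot p_s\,E^{1s}_{2j}.
$$

For $j=1$ we can compare with [1]. Eq. (13) gives $\zeta\cdot k_s=\lambda\cdot(p_s+\frac13p_1)$ for $s=2,3,4$, and these three numbers sum to zero. The values $\wp_s=\wp(\rho_s-\rho_1)$ also sum to zero, with $\wp_2-\wp_4=\frac14\theta_3^4$ and $\wp_3-\wp_4=\frac14\theta_2^4$. Hence

$$
\tilde G=-\theta_2^4\,\big(\zeta\cdot k_2/y+\zeta\cdot k_3\big).
$$

With $s=s_{12}$ and $t=s_{23}$, Eq. (29) becomes

$$
\mathcal A_4=\frac{\Gamma(-\alpha's-1)\Gamma(-\alpha't-1)}{\Gamma(-\alpha's-\alpha't-1)}\Big[(\alpha's+\alpha't+2)\,\zeta\cdot k_2+(\alpha's+1)\,\zeta\cdot k_3\Big].
$$

This is the amplitude $\mathcal A_{TTTP}$ of [1].

## V. Stringy Ward Identities at All Mass Levels in an Arbitrary Linear Dilaton Background

We show that $\mathcal A_M=0$ when one leg is a zero-norm state and the others are physical. The flat-space argument [13] carries over as follows.

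By cyclic symmetry we may place the zero-norm state at $z_1=0$. It is a sum of terms $L_{-m}\chi$ with $m\geq1$ and $L_0\chi=(1-m)\chi$. For each term the integrand is

$$
\langle\psi_M|\,\mathcal V_{M-1}(1)\,\mathcal V_{M-2}(z_{M-2})\cdots\mathcal V_2(z_2)\,(L_{-m}-L_0+1-m)\,|\chi\rangle .
$$

The bra is defined by the pairing of section III C, which applies because of Eq. (5). It satisfies $\langle\psi_M|(L_{-m}-L_0)=-\langle\psi_M|$.

Move $L_{-m}-L_0$ to the left. By Eq. (4), each vertex operator contributes $-\partial(\epsilon\mathcal V)$, where $\epsilon=z^{1-m}-z$. At $z=1$ this equals $m\mathcal V$. The constants add up to $(1-m)+m-1=0$, and there remains

$$
-\sum_{s=2}^{M-2}\frac{\partial}{\partial z_s}\Big[\epsilon(z_s)\,\langle\psi_M|\mathcal V_{M-1}(1)\cdots\mathcal V_2(z_2)|\chi\rangle\Big].
$$

Each bracket is the Koba–Nielsen factor times a Laurent polynomial. Its boundary values vanish when the exponents have large real parts, so the integral vanishes by continuation. For $M=3$ the sum is empty.

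Thus an amplitude depends only on the components $\varphi_r$ in Eq. (12), as was used in section IV. It also follows that Eq. (1) gives the same value for every admissible choice of angles, when the same physical states are expressed in the corresponding frames.

## VI. Summary and Discussion

We have obtained the following results for the bosonic open string with an arbitrary constant dilaton gradient.

1. Eqs. (14)–(17) give the tree amplitudes of the complete set of vertex operators (10), at all levels and for any number of legs. All zero-norm states decouple.
2. For $V\neq0$, in any frame with $0<a_r<1$, these amplitudes equal the polygon integrals (1). Such frames exist for generic momenta when $M<D$.
3. For $V\ne0$, generic momenta and $D>M$, all three- and four-point amplitudes are given by Eqs. (26)–(29).

The second and third results extend to all levels the observation of [1] that $V$ is absent from the amplitudes. One set of Neumann coefficients serves every nonzero gradient. The background survives only in the number of transverse bosons and in the scaling condition (24).

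We have not treated loops, the Liouville potential, or the isolated momenta of section II C. The superstring is a natural next case. Its usual light-cone formulation needs operator insertions at the interaction points, and a polygon has no such points.

## Appendix A: A Useful Determinant

For $y_1<\dots<y_L$ and $b_s>0$, Varchenko's formula [15] states that

$$
\det_{1\le i,j\le L-1}\int_{y_j}^{y_{j+1}}y^{i-1}\prod_s|y-y_s|^{b_s-1}dy=\frac{\prod_s\Gamma(b_s)}{\Gamma(\sum_sb_s)}\prod_{r<s}|y_r-y_s|^{b_r+b_s-1}. \tag{A1}
$$

Let $\ell_j=\int_{y_j}^{y_{j+1}}\prod_s|y-y_s|^{b_s}dy$. Up to a sign depending only on $j$, the derivative $\partial\ell_j/\partial y_s$ is the integral in Eq. (A1) with $y^{i-1}$ replaced by

$$
q_s(y)=b_s\prod_{r\ne s}(y-y_r).
$$

Evaluating at the points $y_r$ shows that $q_1,\dots,q_L$ have determinant $\pm\prod_sb_s\prod_{r<s}|y_r-y_s|$ in the basis $1,y,\dots,y^{L-1}$.

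The sum $\sum_sq_s$ gives a total derivative, whose integrals vanish. Its leading coefficient is $\sum_sb_s$. Modulo this sum, $q_2,\dots,q_L$ can be expanded in $1,\dots,y^{L-2}$, and their determinant is the previous one divided by $\pm\sum_sb_s$. Multiplying by Eq. (A1), we get

$$
\det\frac{\partial(\ell_1,\dots,\ell_{L-1})}{\partial(y_2,\dots,y_L)}=\pm\frac{\prod_s\Gamma(1+b_s)}{\Gamma(1+\sum_sb_s)}\prod_{r<s}|y_r-y_s|^{b_r+b_s}. \tag{A2}
$$

Rescaling each interval to $[0,1]$ shows that the left side is analytic for $\mathrm{Re}\,b_s>-1$. So Eq. (A2) holds in that range. Section IV B uses it with $L=M-1$ and $b_s=a_s-1$.

## Appendix B: The Vacuum Factor

The derivation of Eq. (1) uses only the definition (21) of $Z_0$. This appendix explains its interpretation.

For a smooth plane domain parametrized by the unit disc, put $\phi=\log|\rho'|$. The Polyakov–Alvarez formula [18] gives the logarithm of the partition function of one boson, up to a constant, as

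$$
\frac1{24\pi}\Big(\int|\nabla\phi|^2+2\oint\phi\,d\theta\Big)=\frac1{24\pi}\Big(\oint\phi\,d\theta+\oint\phi\,\kappa\,ds\Big).
$$

Here $\kappa\,ds=(1+\partial_n\phi)\,d\theta$ is the boundary curvature. The first integral on the right equals $2\pi\log C$. For a polygon with corners rounded at a fixed small scale, the second is $\pi\sum_r(1-a_r)\log\gamma_r$, up to terms depending only on the angles and the cutoff. The result is $\log Z_0$.

Two known results agree with this. First, $Z_0$ scales with exponent $\frac1{24}\sum_r(a_r^{-1}-a_r)$, the corner exponent found in [16]. Second, for a rectangle Eq. (21) gives

$$
Z_0^{24}=\frac{\hat C^6}{y(1-y)}=\frac{\ell_1^6}{16\pi^6\,\eta(i\ell_2/\ell_1)^{12}},
$$

so $Z_0\propto\ell_1^{1/4}\eta^{-1/2}$, the rectangle partition function of [19].
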